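\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Strongly reinforced walks with shared memory]{Localization and phase transition for strongly reinforced random walks with shared memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely many edge-reinforced random walks on a graph of bounded degree. At each step a walker consults the edge counts of the whole system with probability $p$, and its own counts otherwise. On a star this is Launay's model of interacting urns. For $p=1$ and nondecreasing reinforcement $W$, we prove that the walkers are attracted to single edges if and only if $\sum_k1/W(k)<\infty$, whatever the order in which they move. This extends the theorem of Limic and Tarr\`es from one walker to any finite number. For $W(k)=k^\alpha$ with $\alpha>1$, we prove that the phase transition known for two urns occurs on every such graph and for any number $K\ge2$ of simultaneously moving walkers. When $p$ is close to $1$, almost surely every walker is attracted to an edge. When $p>0$ is small, with positive probability none is.
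\end{abstract}
\maketitle

\section{Background and motivation}

Strong reinforcement forces a process to settle on one choice. By Rubin's theorem \cite{Davis}, an urn with reinforcement $W$ eventually draws a single color if and only if $\sum_k1/W(k)<\infty$. Sellke \cite{Sellke} conjectured that, under the same condition, an edge-reinforced random walk ends up crossing a single edge, and he proved this for bipartite graphs. Odd cycles were much harder. Limic \cite{Limic} treated power weights, Limic and Tarr\`es \cite{LT} treated a class containing all nondecreasing weights, and Cotar and Thacker \cite{CT} settled the conjecture on all graphs of bounded degree.

These theorems concern one walker, whereas a trail of ants or bacteria is laid by many. Launay \cite{Launay1} introduced a model of several walkers on a star, each using the common memory with probability $p$ and its own memory otherwise. The walkers play the role of urns and the edges that of colors. He asked whether Rubin's theorem survives the interaction, and found a transition at $p=1/2$ for exponential weights. For $p=1$, monopoly was proved for nondecreasing weights in \cite{Launay2} and for a larger class by Qin \cite{Qin}. For two urns, two colors and power weights, Qin showed that monopoly is almost sure for large $p$ but not for small $p$. Xia \cite{Xia} then proved that a single critical point separates the two regimes.

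Much less is known beyond stars. On $\mathbb Z$, Kovchegov \cite{Kov} studied two linearly reinforced walkers, and Gantert, Michel and Reis \cite{GMR} proved that either all walkers are recurrent or all have finite range. Erhard and Reis \cite{ER} treated walkers subject to competing positive and negative reinforcements. The result closest to ours is that of Akahori, Collevecchio, Garoni and Hamza \cite{ACGH}. They prove attraction to edges on a cycle with power weights, provided that the contribution of the other walkers to each count stays bounded. This assumption excludes a common memory.

We prove the attracting edge theorem for walkers with a common memory, and the existence of both phases under partial sharing, on every graph of bounded degree. There are two new ingredients. The first is a martingale built from the voltage of a unit current in the evolving network. It treats all graphs and all orders of play at once, and needs no separate argument for odd cycles. The second is a Lyapunov function for partial sharing whose drift can be computed one vertex at a time. It gives a bound on $p$ that does not depend on the size of the region explored, which is what an infinite graph requires.

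Several other ideas are borrowed. The division into slowly and rapidly growing weights, with a second moment argument in the first case, comes from \cite{LT} and was used for urns in \cite{Launay2}. Trapping on a fresh edge goes back to \cite{Sellke,Limic}. Section~\ref{sec:final} uses the Poisson equation method of stochastic approximation, as in \cite{Benaim}, to prove nonconvergence to an unstable point in the spirit of \cite{Pemantle}.

\section{Setting and main results}

Let $G$ be a connected simple graph, finite or infinite, with at least two edges and all degrees at most $\Delta$. There are $K$ walkers, and $X_n^i$ is the position of walker $i$ at time $n$. Its \emph{private count} $N_n^i(e)$ is $N_0^i(e)$ plus the number of times it has crossed the edge $e$, in either direction. The initial positions are arbitrary. The initial counts are positive integers, bounded uniformly in $e$. The \emph{shared count} is $N_n(e)=\sum_iN_n^i(e)$. Given a positive sequence $\{W(k)\}_{k\ge1}$ and counts $N$, put
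\[
 \pi_N(x,e)=\frac{W(N(e))}{\sum_{g\ni x}W(N(g))},\qquad e\ni x .
\]

The process is adapted to a filtration $(\calG_n)$. In round $n$, between times $n$ and $n+1$, the walkers in a $\calG_n$-measurable set $I_n$ move and the others wait. Given $\calG_n$, the moves are independent, and walker $i\in I_n$, standing at $x$, crosses $e\ni x$ with probability
\begin{equation}\label{eq:rule}
 p\,\pi_{N_n}(x,e)+(1-p)\,\pi_{N_n^i}(x,e).
\end{equation}
We call $(I_n)$ the \emph{schedule}. It is \emph{synchronous} if all walkers move in every round. Other examples are a cyclic order, a uniformly chosen walker, and an adversary who sees the whole past.

The localization event is
\[
 \calL=\{\text{finitely many vertices are visited, and no two edges crossed infinitely often are adjacent}\}.
\]
On $\calL$, each walker that moves infinitely often eventually goes back and forth along one edge. Synchronous walkers started at the center of a star, with even initial counts, form Launay's interacting urns with weights $W(2k)$. In that case $\calL$ is the monopoly event.

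We use the following condition from \cite{Qin}: for some $C_0\ge1$,
\begin{equation}\label{eq:W}
 \sum_{k\ge1}\frac1{W(k)}<\infty
 \qquad\text{and}\qquad
 \sum_{j\ge k}\left|\frac1{W(j)}-\frac1{W(j+1)}\right|\le\frac{C_0}{W(k)}\quad\text{for all }k .
\end{equation}
The second part is automatic when $W$ is nondecreasing.

\begin{theorem}[Localization]\label{thm:full}
Let $p=1$. If $W$ satisfies \eqref{eq:W}, then $\PP(\calL)=1$ for every $G$, every $K$ and every schedule. Conversely, if $W$ is nondecreasing, $\sum_k1/W(k)=\infty$ and infinitely many moves are made, then $\PP(\calL)=0$.
\end{theorem}

For $\alpha>1$, define
\[
 h(t)=\frac{t^\alpha}{t^\alpha+(1-t)^\alpha},\qquad
 p_-(\alpha)=\sup_{1/2<t<1}\left(1-\frac t{h(t)}\right)>0 .
\]

\begin{theorem}[Phase transition]\label{thm:phase}
Let $W(k)=k^\alpha$ with $\alpha>1$, let $K\ge2$, and let the schedule be synchronous. There is $p_+=p_+(\alpha,K,\Delta)<1$ such that, for every $G$ and all initial data:
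\begin{enumerate}
\item[(i)] if $p\ge p_+$, then $\PP(\calL)=1$;
\item[(ii)] if $0<p<p_-(\alpha)$, then with positive probability every walker crosses two adjacent edges infinitely often. In particular, $\PP(\calL)<1$.
\end{enumerate}
\end{theorem}

In the case of two urns and two colors, the exact threshold is the number $p_\alpha$ identified in \cite{Xia}. For general $G$ and $K$ we do not determine what happens between $p_-$ and $p_+$, and we do not claim that the threshold is unique.

The two theorems cannot be merged, since monotonicity of $W$ is not enough for any $p\in(0,1)$.

\begin{proposition}\label{prop:steps}
There is a nondecreasing $W$ with $\sum_k1/W(k)<\infty$ such that, for two synchronous walkers started at the center of a path with two edges, with all private counts equal to $2$, one has $\PP(\calL)<1$ for every $p\in(0,1)$.
\end{proposition}

Section~\ref{sec:finite} reduces localization to a statement about finite graphs. Theorem~\ref{thm:full} is proved in Sections~\ref{sec:voltage} and~\ref{sec:greedy}, Theorem~\ref{thm:phase} in Sections~\ref{sec:local}--\ref{sec:final}, and Proposition~\ref{prop:steps} in Section~\ref{sec:steps}.

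\section{Reduction to a finite graph}\label{sec:finite}

In this section $p$ is arbitrary and \eqref{eq:W} holds. Write $a_k=1/W(k)$. Since $a_k\to0$, condition \eqref{eq:W} gives
\begin{equation}\label{eq:mono}
 a_j\le C_0a_k\qquad\text{for }j\ge k .
\end{equation}
A \emph{rule} assigns to each move of round $n$ a nonempty $\calG_n$-measurable set of permitted edges.

\begin{lemma}\label{lem:force}
Impose a rule from a stopping time $\tau$ on. Let $\Pi_n$ be the product, over the moves in rounds $\tau,\dots,n-1$, of the conditional probabilities of the permitted sets. If $\Pi_n\ge c>0$ whenever the rule has been obeyed up to time $n$, then, given $\calG_\tau$, it is obeyed forever with probability at least $c$.
\end{lemma}

\begin{proof}
Let $O_n$ be the event that the rule is obeyed up to time $n$. Then $\one_{O_{\tau+n}}/\Pi_{\tau+n}$ is a martingale started from $1$, and it is at most $\one_{O_{\tau+n}}/c$.
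\end{proof}

\begin{lemma}\label{lem:range}
Almost surely, only finitely many vertices are visited.
\end{lemma}

\begin{proof}
Let $T_v$ be the first round in which a walker leaves $v$. Call $v$ a \emph{pioneer} if $T_v<\infty$ and $T_w\ge T_v$ for some neighbor $w$. This is decided at time $T_v$. Choose such a $w$ by a fixed ordering, and from round $T_v$ on require every move from $v$ or $w$ to cross $vw$.

While this rule is obeyed, no walker has ever left the pair $\{v,w\}$. Hence every other edge touching the pair has been crossed at most $K$ times, and its weights are bounded by a constant. When a walker makes its $j$th move from the pair, its private count and the shared count of $vw$ are at least $j$. By \eqref{eq:mono} it obeys with probability at least $(1+Ca_j)^{-1}$, where $C$ does not depend on $v$. By Lemma~\ref{lem:force}, the rule is obeyed forever with conditional probability at least $c=\prod_j(1+Ca_j)^{-K}>0$.

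When this happens, a walker that left $v$ in round $T_v$ stays in $\{v,w\}$ forever. So it happens for at most $2K$ pioneers, and the expected number of pioneers is at most $2K/c$. Every visited vertex other than the starting points is first entered from a pioneer, which proves the lemma.
\end{proof}

From now on $H$ denotes a finite connected graph with $m\ge2$ edges and degrees $d_x\le\Delta$. For walkers on $H$, let
\[
 \calA=\{\text{every edge of $H$ is crossed infinitely often}\}.
\]

\begin{lemma}\label{lem:reduce}
Fix $W$, $p$, $K$ and $\Delta$. If $\PP(\calA)=0$ for all $H$, all initial data and all schedules, then $\PP(\calL)=1$ on $G$ for all schedules. For the synchronous schedule on $G$, it is enough to consider constant schedules $I_n=I\ne\emptyset$ on $H$.
\end{lemma}

\begin{proof}
Suppose $\PP(\calL)<1$. By Lemma~\ref{lem:range} and countability, there are a subgraph $H$ and a time $n_0$ such that, with positive probability, all edges of $H$ are crossed infinitely often and no other edge touching $H$ is crossed after time $n_0$. Condition on values of the positions and counts at time $n_0$ for which this probability remains positive. Let $I$ be the set of walkers that are then on $H$.

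Start a second system on $H$ from these data, with schedule $I_n\cap I$. The walkers outside $I$ keep their counts and never move. While the two systems agree on $H$, each edge of $H$ is at least as likely to be chosen in the second as in the first. Using extra randomness, we may therefore let a walker of $I$ in the second system copy the first whenever the first crosses an edge of $H$. On the event above the systems agree forever, so $\PP(\calA)>0$ for the second system.
\end{proof}

We will repeatedly use L\'evy's zero--one law: $\PP(\calA\mid\calG_n)\to1$ almost surely on $\calA$.

\section{The voltage martingale}\label{sec:voltage}

In this section and the next, $p=1$, condition \eqref{eq:W} holds, and the walkers move on $H$ under an arbitrary schedule. Constants may depend on $H$, $K$ and $W$. Put
\[
 s_k=\sum_{j\ge k}a_j,\qquad \sigma_k^2=\sum_{j\ge k}a_j^2 .
\]
For a martingale $M$, let $[M]$ be the sum of the squared norms of all its increments. The first lemma says that $M_\infty$ cannot be predicted to a precision much finer than $[M]^{1/2}$.

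\begin{lemma}\label{lem:anti}
For $L\ge1$ and $d\ge1$ there is $\eta>0$ with the following property. If $M$ is an $\mathbb R^d$-valued martingale with $M_0=0$ and $[M]\le L\sigma^2$, where $\sigma>0$, then for every $z\in\mathbb R^d$,
\[
 \PP\bigl([M]\ge\sigma^2/L,\ |M_\infty-z|\le\eta\sigma\bigr)\le1-\eta .
\]
\end{lemma}

\begin{proof}
Take $\sigma=1$ and $\eta\le1/2$, and suppose that the probability exceeds $1-\eta$. Then $\EE|M_\infty|^2=\EE[M]\in[1/(2L),L]$ and $|z|\le1+\sqrt{2L}$. Burkholder's inequality gives $\EE|M_\infty-z|^4\le C(L,d)$. As $\EE M_\infty=0$, the Cauchy--Schwarz inequality yields
\[
 \frac1{2L}\le\EE|M_\infty-z|^2\le\eta^2+\sqrt{C(L,d)\,\eta},
\]
which is false for small $\eta$.
\end{proof}

A \emph{wedge} is a triple $(u,v,w)$ in which $u\ne w$ are neighbors of $v$. Given resistances $r(g)>0$ on the edges, let $f_r$ be the voltage of the unit current from $u$ to $w$, with $f_r(w)=0$. Let $J_r(x,y)=(f_r(x)-f_r(y))/r(xy)$ be the current. We use the standard facts \cite[Chapter~2]{LP}
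\begin{equation}\label{eq:current}
 \sum_{y\sim x}J_r(x,y)=\one_{x=u}-\one_{x=w},\qquad |J_r|\le1,\qquad J_r(u,v)\ge0,\qquad 0\le f_r\le r(uv)+r(vw).
\end{equation}

\begin{lemma}\label{lem:lip}
For any resistances $r$ and $r'$, we have $\max_x|f_r(x)-f_{r'}(x)|\le\sum_g|r(g)-r'(g)|$.
\end{lemma}

\begin{proof}
Let $g=x_1x_2$ and $\dot f=\partial f_r/\partial r(g)$. Differentiating the first identity in \eqref{eq:current} gives
\[
 \sum_{y\sim x}\frac{\dot f(x)-\dot f(y)}{r(xy)}=\frac{J_r(x_1,x_2)}{r(g)}\,(\one_{x=x_1}-\one_{x=x_2}).
\]
So $\dot f$ is $J_r(x_1,x_2)/r(g)$ times a voltage of the unit current from $x_1$ to $x_2$. The oscillation of that voltage is the effective resistance between $x_1$ and $x_2$, which is at most $r(g)$. Since $\dot f(w)=0$, we get $|\dot f|\le1$.
\end{proof}

\begin{proposition}\label{prop:slow}
If $\liminf_ka_k/\sigma_k=0$, then $\PP(\calA)=0$.
\end{proposition}

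\begin{proof}
Fix $k>\min_eN_0(e)$, and let $\tau=\tau_k$ be the first time at which all shared counts are at least $k$. We work on $\{\tau<\infty\}\supset\calA$, conditionally on $\calG_\tau$. Fix a wedge, and let $f_n$ and $J_n$ correspond to the resistances $r_n(g)=1/W(N_n(g))$. To a move from $x$ to $y$ along $g$ in round $n\ge\tau$, attach the number
\begin{equation}\label{eq:Y}
 Y=r_n(g)(\one_{g=uv}-\one_{g=vw})+f_n(y)-f_n(x)
 =r_n(g)\bigl(\one_{g=uv}-\one_{g=vw}-J_n(x,y)\bigr).
\end{equation}
The edge $g$ is chosen with probability proportional to $1/r_n(g)$, and
\[
 \sum_{g\ni x}(\one_{g=uv}-\one_{g=vw})=\one_{x=u}-\one_{x=w}.
\]
Hence $Y$ has conditional mean zero by \eqref{eq:current}. List the moves by round, and within a round by label. The partial sums of the $Y$'s, with one coordinate for each wedge, form a vector martingale $M$ started from $0$.

\smallskip\noindent\textbf{The limit of $M$ on $\calA$.}
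The crossing that raises the count of $g$ from $j$ to $j+1$ has $r_n(g)=a_{j'}$ for some $j'$ with $\max(k,j-K+1)\le j'\le j$. By \eqref{eq:W}, the sum of $r_n(g)$ over all crossings of $g$ after time $\tau$ differs from $s_{N_\tau(g)}$ by at most $KC_0a_k$. For the voltage terms, we sum by parts along the path of each walker:
\[
 \sum_{n=\tau}^{t-1}\bigl(f_n(X^i_{n+1})-f_n(X_n^i)\bigr)
 =f_t(X_t^i)-f_\tau(X_\tau^i)-\sum_{n=\tau}^{t-1}(f_{n+1}-f_n)(X^i_{n+1}).
\]
The boundary terms are $O(a_k)$ by \eqref{eq:current} and \eqref{eq:mono}. The last sum is at most $mC_0a_k$ in absolute value, by Lemma~\ref{lem:lip} and \eqref{eq:W}. Therefore
\begin{equation}\label{eq:predict}
 |M_\infty-z|\le Ca_k\quad\text{on }\calA,
\end{equation}
where $z$ is the $\calG_\tau$-measurable vector with coordinates $s_{N_\tau(uv)}-s_{N_\tau(vw)}$.

\smallskip\noindent\textbf{The size of $[M]$.}
We have $|Y|\le2r_n(g)$, and each value of $N_n(g)$ is used by at most $K$ crossings of $g$. Thus $[M]\le C\sigma_k^2$.

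For a lower bound, take an edge $e$ with $N_\tau(e)<k+K$. On $\calA$, by \eqref{eq:mono}, the sum of $r_n(e)^2$ over the crossings of $e$ after time $\tau$ is at least $C_0^{-2}\sigma_{k+K}^2\ge c\sigma_k^2-Ca_k^2$. Suppose that such a crossing goes from $v$ to $u$ and that $d_v\ge2$. For a wedge $(u,v,w)$, formula \eqref{eq:Y} gives
\[
 Y=r_n(e)(1+J_n(u,v))\ge r_n(e).
\]
The remaining crossings start from a leaf. With at most $K$ exceptions, each of them follows a crossing of the same walker into that leaf, made after time $\tau$ from a vertex of degree at least two. The resistance at that earlier crossing was at least $1/C_0$ times as large. Hence $[M]\ge c\sigma_k^2-Ca_k^2$ on $\calA$.

\smallskip
Now let $k\to\infty$ along a sequence with $a_k/\sigma_k\to0$. Lemma~\ref{lem:anti} and \eqref{eq:predict} give $\PP(\calA\mid\calG_{\tau_k})\le1-\eta$ for all large $k$ in this sequence. Since $\tau_k\to\infty$, L\'evy's law shows that $\PP(\calA)=0$.
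\end{proof}

\section{Greedy moves and the proof of the localization theorem}\label{sec:greedy}

When $W$ grows very fast, the error in \eqref{eq:predict} is as large as the fluctuations of $M$. In that regime we use a combinatorial argument.

Fix distinct numbers $\vartheta_e\in[0,1)$ and call $N(e)+\vartheta_e$ the \emph{score} of $e$. The \emph{leader} at $x$ is the edge at $x$ with the highest score. A move is \emph{greedy} if it uses the leader. The \emph{spread} is $\max_eN(e)-\min_eN(e)$.

\begin{lemma}\label{lem:greedy}
There is $R=R(H,K)$ such that, from any configuration and under any schedule, the spread reaches $mK$ within $R$ nonempty rounds of greedy moves.
\end{lemma}

\begin{proof}
While the spread is less than $mK$, the positions and the differences between the shared counts take finitely many values. So it suffices to rule out a repetition of these data. Between two occurrences, every edge is crossed the same number $t\ge1$ of times and every walker returns to its position. Each vertex $x$ therefore sees exactly $d_xt/2$ departures, and the highest score at $x$ rises by exactly $t$.

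In a round with $j$ departures from $x$ and $j'$ arrivals along its leader, the score of that leader rises by $j+j'$. If $d_x\ge2$, the departures alone account for a total rise of at least $t$. So in every round $j'=0$ and the highest score at $x$ rises by exactly $j$. Since scores are distinct, the leader at $x$ never changes, and it is never crossed towards $x$.

Let $e=xy$ have the highest score in $H$ at the first occurrence. It is the leader at both endpoints, and one of them, say $x$, has degree at least two. Then $e$ is crossed $t$ times towards $y$, which forces $d_y=1$. Thus $y$ has arrivals but no departures, a contradiction.
\end{proof}

\begin{proposition}\label{prop:fast}
If $\liminf_ka_k/\sigma_k>0$, then $\PP(\calA)=0$.
\end{proposition}

\begin{proof}
There is $c\in(0,1)$ with $a_k\ge c\sigma_k$ for all $k$. Then $\sigma_{k+1}^2\le(1-c^2)\sigma_k^2$, so $a_{k+j}\le c^{-1}(1-c^2)^{j/2}a_k$. Hence $s_k\le Ca_k$.

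From any given time, impose the following rule. First, all moves are greedy until the spread is at least $mK$. A greedy move has probability at least $1/(C_0\Delta)$ by \eqref{eq:mono}, and at most $KR$ of them are needed. At that point two consecutive values among the ordered counts differ by at least $K$. So there are $\ell$ and a nonempty proper set $F$ of edges such that the counts are at least $\ell$ on $F$ and at most $\ell-K$ elsewhere. Let $V(F)$ be the set of endpoints of the edges of $F$. From then on, every move from $V(F)$ must use an edge of $F$.

While this is obeyed, no walker leaves $V(F)$. So every edge outside $F$ that touches $V(F)$ is crossed at most $K$ more times, and its count stays at most $\ell$. There is such an edge because $H$ is connected, so $\calA$ fails if the rule is obeyed forever. If a move uses an edge of $F$ with count $j$, its permitted set had probability at least $(1+\Delta C_0a_j/a_\ell)^{-1}$. The product of these probabilities is at least
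\[
 \prod_{j\ge\ell}(1+\Delta C_0a_j/a_\ell)^{-mK}\ge\exp(-mK\Delta C_0s_\ell/a_\ell),
\]
which is bounded below uniformly in $\ell$. By Lemma~\ref{lem:force}, $\PP(\calA\mid\calG_n)$ is bounded away from $1$ uniformly in $n$. L\'evy's law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The first assertion follows from Lemma~\ref{lem:reduce} and Propositions~\ref{prop:slow} and~\ref{prop:fast}.

For the converse, let $W$ be nondecreasing with $\sum_k1/W(k)=\infty$. At the $j$th departure from a vertex $x$, all counts at $x$ are at most $2j+C$. So any given edge at $x$ is chosen with probability at least $W(1)/(\Delta W(2j+C))$, and these numbers have infinite sum. By the conditional Borel--Cantelli lemma, if one edge at $x$ is crossed infinitely often, then all are. On $\calL$ some edge is crossed infinitely often, and it has an adjacent edge. Hence $\PP(\calL)=0$.
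\end{proof}

\section{A local inequality}\label{sec:local}

In Sections~\ref{sec:local}--\ref{sec:final} we take $W(k)=k^\alpha$ and write $\eps=1-p$. The positive constants $c,C,C_1$ now depend only on $\alpha$, $K$ and $\Delta$. Any dependence on $H$ is indicated. For $\theta\in(0,1/2]$ and $z\in[1,\infty)^K$, define
\[
 \Phi(z)=-\frac1{1+\theta}\log\sum_jz_j^{1+\theta},\qquad
 \Gamma_i(z)=-\partial_i\Phi(z)=\frac{z_i^\theta}{\sum_jz_j^{1+\theta}} .
\]
With $\theta=0$, the function $\Phi$ would see only the shared count. A small positive $\theta$ also detects disagreement between the walkers.

Write $\bN(e)=(N^1(e),\dots,N^K(e))$. For a vertex $x$, let $\av\cdot$ denote the average over the edges at $x$. Let $\bar\bN(x)$, $\bar N^j(x)$ and $\bar N(x)$ be the averages of $\bN$, $N^j$ and $N$. Set
\[
 \nu_e=\frac{N(e)}{\bar N(x)},\qquad \xi_e^j=\frac{N^j(e)}{\bar N^j(x)},\qquad
 \omega(x)=\av{(\nu-1)^2}^{1/2},\qquad \chi^j(x)=\av{(\xi^j-1)^2}^{1/2}.
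\]
Thus $\omega$ and $\chi^j$ measure the shared and private imbalance at $x$. Call $e$ \emph{light at $x$} if $\nu_e<1/8$.

\begin{lemma}\label{lem:local}
There is $\theta=\theta(\alpha,K,\Delta)\in(0,1/2]$ such that the following holds for $\eps\le\theta$, all counts, all $x$ and all $i$. With $P_e=p\pi_N(x,e)+\eps\pi_{N^i}(x,e)$,
\[
 \Gamma_i(\bar\bN(x))-\sum_{e\ni x}P_e\Gamma_i(\bN(e))
 \ge c\,\Gamma_i(\bar\bN(x))\bigl(\omega(x)^2+\chi^i(x)^2\bigr)
 -K\eps\sum_{e\text{ light at }x}\frac{\pi_{N^i}(x,e)}{N(e)} .
\]
\end{lemma}

\begin{proof}
We drop $x$ from the notation. Until $\theta$ is fixed at the end, constants do not depend on it. The numbers $\nu_e$ and $\xi_e^j$ lie in $(0,\Delta]$ and have average $1$. Put $y_j=\bar N^j/\bar N$ and $\lambda_j=y_j^{1+\theta}/\sum_ly_l^{1+\theta}$. Then $\nu_e=\sum_jy_j\xi_e^j$ and
\[
 \gamma_e:=\frac{\Gamma_i(\bN(e))}{\Gamma_i(\bar\bN)}=\frac{(\xi_e^i)^\theta}{\kappa_e},
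 \qquad\text{where }\kappa_e=\sum_j\lambda_j(\xi_e^j)^{1+\theta}.
\]
Since $\av{\nu^\alpha}-\av{\nu^{\alpha-1}}=\av{(\nu^{\alpha-1}-1)(\nu-1)}\ge c\omega^2$, we have
\begin{equation}\label{eq:cheb}
 \sum_e\frac{\pi_N(e)}{\nu_e}=\frac{\av{\nu^{\alpha-1}}}{\av{\nu^\alpha}}\le1-c\omega^2 .
\end{equation}

\smallskip\noindent\textbf{Case 1: some edge is light.}
Then $\omega\ge c$. The inequalities $K^{-\theta}(\sum z_j)^{1+\theta}\le\sum z_j^{1+\theta}\le(\sum z_j)^{1+\theta}$ give
\[
 \gamma_e\le(K\Delta)^\theta\nu_e^{-1-\theta},\qquad \Gamma_i(\bN(e))\le K/N(e).
\]
So $\sum_e\pi_N(e)\gamma_e\le(K\Delta)^\theta\av{\nu^{\alpha-1-\theta}}/\av{\nu^\alpha}$. As $\theta\to0$, this bound converges to the ratio in \eqref{eq:cheb}, uniformly in $\nu$ because $\alpha>1$. It is therefore at most $1-c$ for small $\theta$. The terms $\eps\pi_{N^i}(e)\gamma_e$ with $e$ not light sum to at most $C\theta$. The corresponding terms with $e$ light are covered by the last sum in the statement. Since $\omega$ and $\chi^i$ are bounded, the inequality follows for small $\theta$.

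\smallskip\noindent\textbf{Case 2: no edge is light.}
For $t\in[0,\Delta]$ and $\theta\le1/2$, Taylor's formula and the bound $t|\log t|\le C|t-1|$ give
\begin{gather*}
 t^\theta\le1+\beta(t),\quad\text{where }\beta(t)=\theta(t-1)-c\theta(t-1)^2,\\
 t^{1+\theta}-t\ge\theta(t-1)+c\theta(t-1)^2,\qquad |t^{1+\theta}-t|\le C\theta|t-1| .
\end{gather*}
Also $K^{-\theta}\le\sum_ly_l^{1+\theta}\le1$, so that $\lambda_j\ge y_j^{3/2}$ and
\[
 |\lambda_j-y_j|\le y_j(K^\theta-1)+\theta y_j|\log y_j|\le C\theta y_j^{3/4}\le C\theta\sqrt{\lambda_j}.
\]
Let $\beta_e=\beta(\xi_e^i)$, let $\Theta^2=(\chi^i)^2+\sum_j\lambda_j(\chi^j)^2$, and write
\[
 \eta_e:=\kappa_e-\nu_e=\sum_j\lambda_j\bigl((\xi_e^j)^{1+\theta}-\xi_e^j\bigr)+\sum_j(\lambda_j-y_j)(\xi_e^j-1).
\]
The last sum has average zero over $e$. The preceding estimates therefore give
\begin{equation}\label{eq:betaeta}
 |\beta_e|+|\eta_e|\le C\theta\Theta,\qquad \av{\beta_e-\eta_e}\le-c\theta\Theta^2 .
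\end{equation}
Since $\nu_e\ge1/8$ and $\Theta\le C$, for small $\theta$ we may expand:
\[
 \gamma_e\le\frac{1+\beta_e}{\nu_e+\eta_e}\le\frac1{\nu_e}+\beta_e-\eta_e+C\theta\Theta(\omega+\theta\Theta).
\]
We have $|\pi_N(e)-1/d_x|\le C\omega$ and $|\pi_{N^i}(e)-1/d_x|\le C\chi^i$. As $\eps\le\theta$, it follows that $|P_e-1/d_x|\le C(\omega+\theta\Theta)$. By \eqref{eq:betaeta} and \eqref{eq:cheb},
\begin{align*}
 \sum_eP_e(\beta_e-\eta_e)&\le-c\theta\Theta^2+C\theta\Theta(\omega+\theta\Theta),\\
 \sum_e\frac{P_e}{\nu_e}&=\sum_e\frac{\pi_N(e)}{\nu_e}+\eps\sum_e\bigl(\pi_{N^i}(e)-\pi_N(e)\bigr)\Bigl(\frac1{\nu_e}-1\Bigr)
 \le1-c\omega^2+C\theta\omega(\omega+\Theta).
\end{align*}
Using $2\theta\omega\Theta\le\sqrt\theta\,(\omega^2+\theta\Theta^2)$, we conclude that
\[
 \sum_eP_e\gamma_e\le1-(c-C\sqrt\theta)(\omega^2+\theta\Theta^2).
\]
Fix $\theta$ small and absorb it into $c$. Since $\Theta\ge\chi^i$, the lemma follows.
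\end{proof}

\section{Equalization of the counts}\label{sec:equal}

Consider walkers on $H$ with a constant schedule $I_n=I\ne\emptyset$. We show that all edges can survive only if every walker in $I$ uses them with equal frequencies.

At the $j$th departure of walker $i$ from $x$, one of its private counts at $x$ is at least $j/\Delta$. Hence, for $e\ni x$ and every $L\ge1$, we have the pathwise bound
\begin{equation}\label{eq:private}
 \sum_{n}\sum_{i\in I}\one_{\{X_n^i=x,\ N_n(e)\le L\}}\,\pi_{N_n^i}(x,e)
 \le K\sum_{j\ge1}\min\{1,(\Delta L/j)^\alpha\}\le C_1L .
\end{equation}

\begin{lemma}\label{lem:comparable}
If $\eps\le1/(32C_1)$, then $\max_eN_n(e)/\min_eN_n(e)$ is almost surely bounded on $\calA$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be a large constant depending on $H$, and suppose that the ratio is at least $(m\Lambda)^m$ at time $n$. Then two consecutive ordered counts have ratio at least $m\Lambda$. So there are $L\ge K$ and a nonempty proper set $F$ of edges such that every count on $F$ is at least $\Lambda L$, while the other counts sum to at most $L$. Let $\partial F\ne\emptyset$ be the set of edges outside $F$ that touch $V(F)$. Let $T$ be the first time at which the counts on $\partial F$ sum to at least $4L$.

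An \emph{exit} is a move from $V(F)$ along $\partial F$ in one of the rounds $n,\dots,T-1$. We bound the expected number of exits by summing the two terms of \eqref{eq:rule}. Apply \eqref{eq:private} to each $e\in\partial F$, with its largest count before time $T$ in place of $L$. These counts sum to at most $4L$, so the private term contributes at most $8C_1\eps L\le L/4$. The shared term contributes at most
\[
 2mK\sum_{j\ge1}\frac{(4L)^\alpha}{\max(\Lambda L,j/\Delta)^\alpha}\le Cm\Lambda^{1-\alpha}L\le L/4,
\]
by the choice of $\Lambda$.

Each walker enters $V(F)$ at most once more than it exits. If $T<\infty$, then $\partial F$ has been crossed at least $3L$ times, so there have been at least $(3L-K)/2\ge L$ exits. Markov's inequality gives $\PP(\calA\mid\calG_n)\le\PP(T<\infty\mid\calG_n)\le1/2$. By L\'evy's law, on $\calA$ this occurs for only finitely many $n$.
\end{proof}

\begin{proposition}\label{prop:equal}
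There is $\eps_0=\eps_0(\alpha,K,\Delta)>0$ such that, for $\eps\le\eps_0$, almost surely on $\calA$,
\[
 N_n^i(e)/n\to1/m\qquad\text{for all $i\in I$ and all edges $e$.}
\]
\end{proposition}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:local}, assume $\eps\le\min\{\theta,1/(32C_1)\}$, and define
\[
 \Psi_n=\sum_e\Phi(\bN_n(e))-\sum_x\frac{d_x}2\,\Phi(\bar\bN_n(x)).
\]
In this proof $O(1)$ denotes a quantity that is almost surely bounded in $n$. On $\calA$, each value of $\Phi$ above is $-\log n+O(1)$ by Lemma~\ref{lem:comparable}. Since $\sum_xd_x/2=m$, we have $\Psi_n=O(1)$ on $\calA$.

\smallskip\noindent\textbf{Step 1: the drift of $\Psi$.}
To first order, a move of walker $i$ from $x$ to $y$ along $e$ changes $\Psi$ by
\[
 \bigl[\Gamma_i(\bar\bN(x))-\Gamma_i(\bN(e))\bigr]+\tfrac12\bigl[\Gamma_i(\bar\bN(y))-\Gamma_i(\bar\bN(x))\bigr].
\]
Differentiation gives $|\partial_j\Gamma_i(z)|\le2z_j^{-2}$. So $\Gamma_i$ has total variation at most $2K$ along any path in $[1,\infty)^K$ with nondecreasing coordinates. It follows that the errors of the first-order approximation are summable over the rounds. By summation by parts, it also follows that the second bracket has bounded partial sums along the path of each walker.

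Next, $\Gamma_i(\bN(e))\le1/N^i(e)$. So the squares of the terms $\Gamma_i(\bN(e))$, over all moves, sum to at most $mK\sum_jj^{-2}$. These terms may thus be replaced by their conditional means, at the cost of an $L^2$-bounded martingale. Lemma~\ref{lem:local} now gives
\begin{equation}\label{eq:Psi}
 \Psi_n\ge cS_n-K\eps Q_n-O(1),
\end{equation}
where, writing $x=X_k^i$ in each term,
\[
 S_n=\sum_{k<n}\sum_{i\in I}\Gamma_i(\bar\bN_k(x))\bigl(\omega_k(x)^2+\chi_k^i(x)^2\bigr),\qquad
 Q_n=\sum_{k<n}\sum_{i\in I}\ \sum_{e\text{ light at }x}\frac{\pi_{N_k^i}(x,e)}{N_k(e)} .
\]

\smallskip\noindent\textbf{Step 2: light edges.}
We first record an estimate that holds on $\calA$ for each $x$, each $\delta\in(0,1]$ and all large $L$:
\begin{equation}\label{eq:window}
 \sum_{k:\ L<\bar N_k(x)\le(1+\delta)L}\ \sum_{i\in I}\one_{\{X_k^i=x\}}\Gamma_i(\bar\bN_k(x))\ge c\delta^{1+\theta}.
\end{equation}
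Indeed, $\bar N(x)$ grows by at least $\delta L-K$ during these rounds. So some walker $i$ leaves $x$ at least $\delta L/(3K)$ times. At the $j$th of these departures, $\Gamma_i(\bar\bN(x))\ge(j/\Delta)^\theta(2L)^{-1-\theta}$. Summing over $j$ proves \eqref{eq:window}.

Fix $x$, $e\ni x$ and an integer $r\ge0$. By \eqref{eq:private}, the terms of $Q_n$ belonging to $(x,e)$ with $2^r\le N_k(e)<2^{r+1}$ sum to at most $2C_1$. Suppose that there is such a term, at a time $k<n$. Since $e$ is then light, $\bar N_k(x)>8\cdot2^r$. All rounds with $4\cdot2^r<\bar N(x)\le8\cdot2^r$ therefore precede time $k$. In those rounds $N(e)<2^{r+1}<\bar N(x)/2$, and so $\omega(x)^2\ge1/(4\Delta)$. By \eqref{eq:window}, their moves from $x$ contribute at least $c$ to $S_n$, provided that $r$ is large.

These sets of moves are disjoint for different pairs $(x,r)$, and each is used by at most $\Delta$ edges. Hence $Q_n\le CS_n+O(1)$, with $C$ independent of $H$. If $\eps_0$ is small enough, \eqref{eq:Psi} shows that $S_\infty<\infty$ almost surely on $\calA$.

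\smallskip\noindent\textbf{Step 3: convergence.}
Suppose that $\omega_n(x)\ge2\delta$, where $\delta\in(0,1]$. While $\bar N(x)$ grows by a factor of at most $1+\delta/\Delta$, each $\nu_e$ changes by at most $\delta$, so $\omega(x)$ stays at least $\delta$. For large $n$, \eqref{eq:window} then gives $S_\infty-S_n\ge c\delta^{3+\theta}$. This is possible for only finitely many $n$. Hence $\omega_n(x)\to0$ for all $x$.

As $p\ge1/2$, eventually each move uses each available edge with probability at least $1/(4\Delta)$. By the martingale strong law and the connectedness of $H$, every walker $i\in I$ visits every vertex with positive lower frequency. So $\bar N_n^i(x)\,\Gamma_i(\bar\bN_n(x))$ is bounded away from zero. Consequently, while $\bar N^i(x)$ grows from a large value by a factor $1+\delta/\Delta$, the values $\Gamma_i(\bar\bN(x))$ at the departures of $i$ from $x$ have a sum bounded away from zero. The preceding argument then gives $\chi^i_n(x)\to0$.

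Thus the private counts of walker $i$ on adjacent edges have ratio tending to $1$. Since $H$ is connected and these counts sum to $n+O(1)$, the proposition follows.
\end{proof}

\section{Proof of the phase-transition theorem}\label{sec:final}

It remains to show that the equalized state cannot be the limit.

\begin{proposition}\label{prop:unstable}
Let $\eps\alpha\le1/4$. For a constant schedule $I\ne\emptyset$ on $H$, the event
\[
 \mathcal U=\{N_n^i(e)/n\to1/m\text{ for all $i\in I$ and all $e$}\}
\]
has probability zero.
\end{proposition}

\begin{proof}
Implied constants may now depend on $H$ and the initial data. We regard counts as vectors in $\mathbb R^m$, with basis vectors $\one_e$ and all-ones vector $\one$. Put
\[
 D_n^i=N_n^i-\frac nm\one,\qquad D_n=\frac1{|I|}\sum_{i\in I}D_n^i,\qquad \rho_n=1+\max_{i\in I}|D_n^i| .
\]
On $\mathcal U$ we have $\rho_n=o(n)$.

\smallskip\noindent\textbf{Step 1: linearization.}
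For conductances $q\in[1/2,2]^m$, let $P_q$ be the associated reversible walk on $H$. In stationarity it crosses $e$ with probability $q(e)/\sum_gq(g)$. Hence the Poisson equation
\[
 \sum_yP_q(x,y)\bigl(\one_{xy}+\phi_q(y)-\phi_q(x)\bigr)=\frac q{\sum_gq(g)}\qquad\text{for all }x
\]
has a unique $\mathbb R^m$-valued solution $\phi_q$ vanishing at a fixed vertex. This solution is smooth in $q$. Let
\[
 q_n^i=\one+\frac{\alpha m}n\,(pD_n+\eps D_n^i),
\]
with each coordinate truncated to $[1/2,2]$. Then $q_{n+1}^i-q_n^i=O(1/n)$. On $\mathcal U$ the truncation is eventually inactive, and $\sum_gq_n^i(g)=m+O(1/n)$. A first-order expansion of \eqref{eq:rule} around equal counts shows that the transition probabilities of walker $i$ differ from $P_{q_n^i}$ by $O(\delta_n)$, where $\delta_n=\rho_n^2/n^2+1/n$.

If walker $i$ moves from $x$ to $y$ in round $n$, let $\zeta_{n+1}^i$ be $\one_{xy}+\phi_{q_n^i}(y)-\phi_{q_n^i}(x)$ minus its conditional mean. These are bounded martingale differences. Put $\widetilde D_n^i=D_n^i+\phi_{q_n^i}(X_n^i)$. Let $\widetilde D_n$ and $\zeta_n$ be the averages over $i\in I$, and let $E_n^i=\widetilde D_n^i-\widetilde D_n$. On $\mathcal U$, the Poisson equation gives
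\[
 \widetilde D_{n+1}^i-\widetilde D_n^i=\frac\alpha n\,(p\widetilde D_n+\eps\widetilde D_n^i)+\zeta_{n+1}^i+O(\delta_n),
\]
and therefore
\[
 \widetilde D_{n+1}=\Bigl(1+\frac\alpha n\Bigr)\widetilde D_n+\zeta_{n+1}+O(\delta_n),\qquad
 E_{n+1}^i=\Bigl(1+\frac{\eps\alpha}n\Bigr)E_n^i+\zeta_{n+1}^i-\zeta_{n+1}+O(\delta_n).
\]
Let $b_n=\prod_{k=1}^{n-1}(1+\alpha/k)$, which is of order $n^\alpha$. Since $\widetilde D_n/b_n\to0$, solving the first recursion backwards yields
\begin{equation}\label{eq:back}
 \sum_{k\ge n}\frac{\zeta_{k+1}}{b_{k+1}}=-\frac{\widetilde D_n}{b_n}+O\Bigl(\sum_{k\ge n}k^{-\alpha}\delta_k\Bigr)\qquad\text{on }\mathcal U.
\end{equation}

\smallskip\noindent\textbf{Step 2: the error is negligible.}
Use \eqref{eq:back} for $\widetilde D_n$, and solve the recursion for $E_n^i$ forwards. In both cases the squared coefficients of the martingale differences sum to $O(n)$, because $\alpha>1$ and $\eps\alpha\le1/4$. By Azuma's inequality and the Borel--Cantelli lemma, the martingale terms are almost surely $O(n^{2/3})$. So on $\mathcal U$ there is a finite random $B$ such that, for all $n$,
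\[
 \rho_n\le B\Bigl(n^{2/3}+\sum_{k<n}\Bigl(\frac nk\Bigr)^{1/4}\frac{\rho_k^2}{k^2}+\sum_{k\ge n}\Bigl(\frac nk\Bigr)^\alpha\frac{\rho_k^2}{k^2}\Bigr).
\]
For $t>0$, the number $A_t=\sup_n\rho_n/(n^{2/3}+tn)$ is finite. Given $\eta>0$, choose $k_0$ with $\rho_k\le\eta k$ for $k\ge k_0$. For these $k$ we have $\rho_k^2/k^2\le\eta A_t(k^{-1/3}+t)$. Substitution gives $A_t\le B'+CB\eta A_t$, with $B'$ independent of $t$. Choosing $\eta$ small and then letting $t\to0$, we obtain $\rho_n=O(n^{2/3})$. Hence the error in \eqref{eq:back} is $O(n^{1/3-\alpha})=o(n^{1/2-\alpha})$.

\smallskip\noindent\textbf{Step 3: the noise is not negligible.}
View the left side of \eqref{eq:back} as the limit of a martingale $M^{(n)}$ with one increment $\zeta_{k+1}^i/(|I|b_{k+1})$ for each move. Then $[M^{(n)}]=O(n^{1-2\alpha})$ deterministically. On $\mathcal U$, a move from $x$ to $y$ has $\zeta_{k+1}^i=Z(x,y)+o(1)$, where
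\[
 Z(x,y)=\one_{xy}+\phi_{\one}(y)-\phi_{\one}(x)-\one/m .
\]
The vector $Z(x,y)+Z(y,x)=2(\one_{xy}-\one/m)$ has norm at least $1$, since $m\ge2$. So $|Z|\ge1/2$ on some oriented edge. On $\mathcal U$, walker $i$ leaves $x$ with frequency $d_x/(2m)$, and its transition probabilities tend to $1/d_x$. It thus crosses every oriented edge with frequency $1/(2m)$. Hence $[M^{(n)}]\ge c_Hn^{1-2\alpha}$ for all large $n$, with $c_H>0$ deterministic.

Let $\mathcal B_n$ be the event of Lemma~\ref{lem:anti} for $M^{(n)}$, with $\sigma=n^{1/2-\alpha}$, $z=-\widetilde D_n/b_n$ and a suitable deterministic $L$. We have shown that, almost surely on $\mathcal U$, the event $\mathcal B_n$ occurs for all large $n$. But $\PP(\mathcal B_n\mid\calG_n)\le1-\eta$ for every $n$, with $\eta$ from that lemma. By L\'evy's law, $\bigcap_{n\ge n_0}\mathcal B_n$ is null for every $n_0$. So $\PP(\mathcal U)=0$.
\end{proof}

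\begin{proof}[Proof of Theorem~\ref{thm:phase}]
(i) Let $p_+=1-\min\{\eps_0,1/(4\alpha)\}$, which does not depend on $H$. For $p\ge p_+$, Propositions~\ref{prop:equal} and~\ref{prop:unstable} give $\PP(\calA)=0$, and Lemma~\ref{lem:reduce} gives $\PP(\calL)=1$.

(ii) Choose $t\in(1/2,1)$ with $(1-p)h(t)>t$. Let $H\subset G$ be a path with edges $e_1,e_2$ and center $v$. First let all walkers move on $H$. For $i=1,2$, observe
\[
 U^i=(1-t)N^i(e_i)-tN^i(e_{3-i})
\]
at the successive visits of walker $i$ to $v$. While $U^i\ge0$, this walker chooses $e_i$ with probability at least $(1-p)h(t)$. So $U^i$ has bounded increments and drift at least $2((1-p)h(t)-t)>0$, and $e^{-\lambda U^i}$ is a supermartingale up to the first negative value of $U^i$, for small $\lambda>0$. If $U^1$ and $U^2$ start high enough, then with positive probability both stay nonnegative forever. On this event both shared counts grow linearly. As $p>0$, every move from $v$ chooses each edge with probability bounded away from zero. Hence every walker crosses both edges infinitely often.

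Now return to $G$. With positive probability the system reaches a state in which all walkers are on $H$ and $U^1,U^2$ are as high as required. Along trajectories that then stay in $H$, the other edges have fixed counts. At a walker's $j$th subsequent departure from a given vertex, some edge of $H$ at that vertex has private and shared count at least $j/2$. So the probability of that move in $G$ is at least $(1+Bj^{-\alpha})^{-1}$ times its probability in $H$, where $B$ depends only on the state reached. The law on $G$ is therefore at least $\prod_j(1+Bj^{-\alpha})^{-3K}>0$ times the law on $H$. This proves (ii).
\end{proof}

The last comparison also transfers the result of \cite{Xia}. For two walkers started at a common vertex of degree at least two, with even initial counts, it gives $\PP(\calL)<1$ on every $G$ throughout the range $p<p_\alpha$.

\section{Dependence on the reinforcement sequence}\label{sec:steps}

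Private and shared counts reach a given level at different times. If $W$ is constant on long intervals, one memory is therefore neutral whenever the other has a preference, and this keeps both edges alive.

\begin{proof}[Proof of Proposition~\ref{prop:steps}]
Let $n_r=2^{4^r}$, so that $n_{r+1}=n_r^4$. Define $\widetilde W(1)=1$ and $\widetilde W(b)=n_{r+1}^2$ for $n_r\le b<n_{r+1}$. The sequence $W(k)=\widetilde W(\lceil k/2\rceil)$ is nondecreasing and reciprocally summable. Observed every two rounds, the walkers form two interacting urns with weights $\widetilde W$, each starting with one ball of each color.

Let $\mathcal E_r$ be the event that after $n_r^2$ draws from each urn, all four private ball counts are at least $n_r$. It has positive probability. Condition on a history in $\mathcal E_r$, with $r$ large, and put $L=n_{r+1}$. By the Azuma--Hoeffding inequality, each of the next three claims fails with probability at most $e^{-c_pL^{1/5}}$, for some $c_p>0$.

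First, as long as both shared ball counts are below $L$, all draws are fair. So the private counts stay within $L^{3/5}$ of $t/2$ at all steps $t$ from $L^{1/2}$ to $\lfloor L-L^{2/3}\rfloor$. At the last of these steps, both shared counts lie in $[L-2L^{2/3},L)$.

Second, during the next $L/4$ steps the private counts stay in $[n_r,L)$, so private draws are fair. Each color is then added with probability at least $(1-p)/2$ per step, and both shared counts reach $L$.

Third, from then until step $L^2$ the shared counts lie in $[L,L^4)$, so shared draws are fair. Each private count then increases with probability at least $p/2$ per step, and all four reach $L$ by step $L^2$.

Thus $\PP(\mathcal E_{r+1}^c\mid\text{history})\le3\exp(-c_pn_{r+1}^{1/5})$ on $\mathcal E_r$. These bounds are summable. With positive probability, therefore, $\mathcal E_r$ holds for all large $r$, and then both edges are crossed infinitely often.
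\end{proof}

\end{document}
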